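# Uniform two-sided bounds and the full phase diagram for the six-vertex model on a strip

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the stationary measure of the asymmetric stochastic six-vertex model on a strip is comparable to an explicit measure, configuration by configuration. The constants do not depend on the width of the strip or on the down-right path. We deduce the full phase diagram, including the shock region and the coexistence line, together with fluctuation limits and a large deviation principle. The proof also applies to open ASEP, where it gives the Derrida–Lebowitz–Speer large deviation principle throughout the shock region, for arbitrary boundary rates.

## 1. Introduction

### 1.1 The model

We study the model of Yang [Y1] with $a,b,c,d\in(0,1)$ and $0<\theta_1<\theta_2<1$. The case $\theta_1>\theta_2$ follows by exchanging particles and holes. We do not treat $\theta_1=\theta_2$. Put
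$$q=\theta_1/\theta_2,\qquad \kappa=\sqrt{(1-\theta_2)/(1-\theta_1)}.$$

A down-right path across the strip of width $N$ has $N$ outgoing edges, with occupation variables $\tau\in\{0,1\}^N$. We encode the path by $\mathbf x=(x_1,\dots,x_N)$, where $x_i=\kappa$ if the $i$-th outgoing edge is vertical and $x_i=1/\kappa$ if it is horizontal. Sampling a vertex is one of the following moves.

* **Bulk.** $(x_i,x_{i+1})=(1/\kappa,\kappa)$ becomes $(\kappa,1/\kappa)$. The occupations change by $10\to01$ with probability $\theta_2$, and by $01\to10$ with probability $\theta_1$.
* **Left.** $x_1=\kappa$ becomes $1/\kappa$. The occupation changes by $0\to1$ with probability $a$, and by $1\to0$ with probability $c$.
* **Right.** $x_N=1/\kappa$ becomes $\kappa$. The occupation changes by $1\to0$ with probability $b$, and by $0\to1$ with probability $d$.

Translating the path by $(1,1)$ performs one move at each of the $N+1$ positions and restores $\mathbf x$. This defines an irreducible Markov chain. We write $\mu$ for its stationary law.

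Let $C>0>D$ and $A>0>B$ be, respectively, the roots of
$$az^2-\big(\tfrac{1-a}{\kappa}-(1-c)\kappa\big)z-c,\qquad bz^2-\big(\tfrac{1-b}{\kappa}-(1-d)\kappa\big)z-d .$$
Equivalently,
$$a=\frac{1-\kappa^2}{(1+\kappa C)(1+\kappa D)},\quad c=-CDa,\quad b=\frac{1-\kappa^2}{(1+\kappa A)(1+\kappa B)},\quad d=-ABb. \tag{1}$$
The parameters called $r,A,C$ in [Y1] are $r=\kappa^2$, $A_Y=A/\kappa$ and $C_Y=\kappa C$. By (1), the conditions $a,b,c,d\in(0,1)$ become
$$|D|<\min\Big\{\frac{C+\kappa}{1+\kappa C},\frac{1+\kappa C}{C+\kappa}\Big\},\qquad |B|<\min\Big\{\frac{A+\kappa}{1+\kappa A},\frac{1+\kappa A}{A+\kappa}\Big\}. \tag{2}$$
The right sides are continuous and nondecreasing in $\kappa\in(0,1]$, and equal $1$ at $\kappa=1$.

**Open ASEP.** We include open ASEP as the case $\kappa=1$, with $q\in[0,1)$, $A,C>0$ and $B,D\in(-1,0]$. Here $\mu$ is the stationary law for jump rates $1$ to the right and $q$ to the left, with the usual boundary rates
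$$\alpha=\frac{1-q}{(1+C)(1+D)},\quad\gamma=-CD\alpha,\quad\beta=\frac{1-q}{(1+A)(1+B)},\quad\delta=-AB\beta .$$

In both models the *fan region* is $AC<1$ and the *shock region* is $AC>1$.

### 1.2 Previous results

For the six-vertex model, [Y1, Theorem 1.2] gives the limiting mean density on a horizontal path in the fan region. It assumes $b+d<1$, and also a genericity condition unless $a+c<1$. Yang [Y2] treats arbitrary paths and higher spin, again for the mean density in the fan region. Both papers leave the shock region open.

More is known for open ASEP.

* Profiles and fluctuations were obtained by Bryc and Wang [BW] in the fan region, and by Wang, Wesołowski and Yang [WWY] in the shock region.
* Schmid and Yang proved total variation approximations in the fan region [SY3]. They treat the shock region [SY1, SY2] under Liggett's condition $B=D=-q$, using moment bounds on a change of measure from TASEP.
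* The large deviation principle predicted in [DLS] was proved for TASEP by Bryc and Zatitskii [BZ], and in the fan region by Hegde and Yang [HY]. An extension to the shock region under Liggett's condition is announced in [HY] and discussed in [SY1]. I know of no proof for general rates.

### 1.3 New results

All results below hold for both models. The constants $K<\infty$ and $\eta<1$, and those implicit in $\lesssim$, $\asymp$ and $O(\cdot)$, depend only on $(\kappa,q,A,B,C,D)$. They do not depend on $N$, $\mathbf x$ or $\tau$.

For $\tau,\sigma\in\{0,1\}^N$ and $0\le i\le N$, let $S_i=\sum_{j\le i}(\tau_j-\sigma_j)$ and $h_i=S_i-\min_{0\le j\le N}S_j$. Define
$$T(\tau)=\sum_{\sigma}C^{h_0}A^{h_N}\prod_{i=1}^N x_i^{\tau_i+\sigma_i-1},\qquad \nu(\tau)=\frac{T(\tau)}{\sum_{\tau'}T(\tau')}. \tag{3}$$
This is a two-line measure of the kind introduced in [BCY, BZ]. For $\kappa=1$ it is the stationary law of open TASEP with the same $A$ and $C$ [BZ].

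Put $s=\kappa+1/\kappa$ and $\Lambda(z)=s+z+1/z$. Let $\pi_z$ be the product measure with $\pi_z(\tau_i=1)=x_i/(x_i+z)$. Let $\pi^{(k)}$ be the product measure that agrees with $\pi_C$ on $[1,k]$ and with $\pi_{1/A}$ on $(k,N]$.

**Theorem 1 (uniform comparison).** For all $N$, all paths and all $\tau$,
$$K^{-1}\nu(\tau)\le\mu(\tau)\le K\nu(\tau).$$
If $AC>1$, then also
$$T(\tau)\asymp\sum_{k=0}^N\Lambda(C)^k\Lambda(A)^{N-k}\pi^{(k)}(\tau). \tag{4}$$

**Theorem 2 (phase diagram).**

(a) If $C>\max(1,A)$, the marginals of $\mu$ and $\pi_C$ on $[1,N-m]$ are within $K\eta^m$ in total variation.

(b) If $A>\max(1,C)$, the same holds for $\mu$ and $\pi_{1/A}$ on $(m,N]$.

(c) If $A=C>1$, then $\mu$ can be coupled with $\frac1{N+1}\sum_{k=0}^N\pi^{(k)}$ so that the expected number of sites of disagreement is at most $K$.

(d) If $A=C=1$, then $\mu=\pi_1$. If $A,C\le1$ and $AC<1$, then along any sequence of paths, with linear interpolation,
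$$\frac1{\sqrt N}\sum_{i\le Nt}\Big(\tau_i-\frac{x_i}{1+x_i}\Big)\ \Longrightarrow\ \frac{\mathbb B(t)+\mathbb M(t)}{\sqrt{2\Lambda(1)}}\qquad\text{in }C[0,1].$$
Here $\mathbb B$ is a Brownian motion independent of $\mathbb M$. The process $\mathbb M$ is a Brownian excursion if $A,C<1$, a Brownian meander $\mathbb B^{\rm me}$ if $A=1$, and $\mathbb B^{\rm me}(1-t)-\mathbb B^{\rm me}(1)$ if $C=1$.

In cases (a)–(c), the height fluctuations on scale $\sqrt N$ are therefore those of the stated product measures. In case (c) they are taken around a uniformly located shock. The following immediate consequence completes the density theorem of [Y1].

**Corollary 3.** Let $v_N$ be the fraction of vertical outgoing edges, and let $\rho(z)=v_N\frac{\kappa}{\kappa+z}+(1-v_N)\frac1{1+\kappa z}$. Then
$$\mathbb E_\mu\Big[\frac1N\sum_i\tau_i\Big]=\begin{cases}\rho(1)+o(1),&A,C\le1,\\ \rho(C)+O(1/N),&C>\max(1,A),\\ \rho(1/A)+O(1/N),&A>\max(1,C),\\ \tfrac12\big(\rho(C)+\rho(1/A)\big)+O(1/N),&A=C>1.\end{cases}$$

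In the notation of [Y1], the coexistence line is $C_Y=rA_Y>\sqrt r$.

For the last theorem, assume that $N^{-1}\#\{i\le Nt:x_i=\kappa\}\to\int_0^tv(u)\,du$ for every $t\in[0,1]$. This is automatic for ASEP. Put $z_*=\max(1,A,C)$ and
$$\ell_{z}(t,y)=\sup_{\xi\in\mathbb R}\Big\{\xi y-v(t)\log\frac{z+\kappa e^\xi}{z+\kappa}-(1-v(t))\log\frac{\kappa z+e^\xi}{\kappa z+1}\Big\}.$$
Let $I_0(f)=\int_0^1\ell_1(t,f'(t))\,dt$ if $f$ is absolutely continuous with $f(0)=0$, and $I_0(f)=\infty$ otherwise.

**Theorem 4 (large deviations).** Under $\mu$, the interpolated height function $N^{-1}\sum_{i\le Nt}\tau_i$ satisfies the large deviation principle in $C[0,1]$, with speed $N$ and good rate function
$$I(f)=I_0(f)+\inf_g\Big\{I_0(g)+\log(AC)\min_{[0,1]}(f-g)-(f(1)-g(1))\log A\Big\}+\log\frac{\Lambda(z_*)}{\Lambda(1)}.$$
If $AC>1$ and $I_0(f)<\infty$, then
$$I(f)=\min_{0\le y\le1}\Big\{\int_0^y\Big[\ell_C(t,f')+\log\frac{\Lambda(z_*)}{\Lambda(C)}\Big]dt+\int_y^1\Big[\ell_{1/A}(t,f')+\log\frac{\Lambda(z_*)}{\Lambda(A)}\Big]dt\Big\}. \tag{5}$$

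For ASEP, (5) is the prediction of [DLS], now for all rates in the shock region. Theorem 2(a,b) removes Liggett's condition from the Bernoulli approximation of [SY1]. No result here excludes the singular cases $ABCD=q^{-l}$ of the matrix ansatz.

The proof of Theorem 1 has two new ingredients. The first is a bound on the time that $S$ spends near its minimum, uniform in $\tau$ (Section 3). The second is a step from $qD$ to $D$ that uses the positivity of an auxiliary inhomogeneous model (Section 4.3).

## 2. The matrix ansatz as an entire functional

The algebraic setting is standard. It combines the ansatz of [DEHP], its $q$-oscillator form [Sa], its version with spectral parameters [V, Y2], and its formulation through linear functionals [BS].

Let $\mathcal A$ be the algebra generated by $\mathbf d,\mathbf e$ with $\mathbf{de}-q\,\mathbf{ed}=1-q$. Let $*$ be the anti-automorphism exchanging $\mathbf d$ and $\mathbf e$. Let $\chi_z$ be the character $\mathbf e\mapsto z$, $\mathbf d\mapsto1/z$. Set
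$$X_1(x)=x+\mathbf d,\qquad X_0(x)=1/x+\mathbf e .$$
For an interval $I$, write $X_I=\prod_{i\in I}X_{\tau_i}(x_i)$, ordered from left to right, and put $X_\tau=X_{[1,N]}$.

When all $x_i\in\{\kappa,1/\kappa\}$, we call $X_\tau$ a *word* and write $T(X_\tau)=T(\tau)$. For such letters,
$$X_t(x)^*=X_{1-t}(1/x),\qquad X_0(x)+X_1(x)=s+\mathbf d+\mathbf e,\qquad \chi_z(X_\tau)=\Lambda(z)^N\pi_z(\tau).$$
We write $(z)_n=\prod_{0\le j<n}(1-zq^j)$. Several arguments denote a product.

**Lemma 5.** For all $A,B,C,D\in\mathbb C$ there is a linear functional $\varphi=\varphi_{A,B,C,D}$ on $\mathcal A$ with the following properties. We have $\varphi(1)=(ABCD)_\infty$. If $w$ has degree at most $n$, then $\varphi(w)$ is $(q^nABCD)_\infty$ times a polynomial in $A,B,C,D,q$. The functional is symmetric in $C$ and $D$, and
$$\varphi((\mathbf e+CD\,\mathbf d)w)=(C+D)\varphi(w),\qquad\varphi(w(\mathbf d+AB\,\mathbf e))=(A+B)\varphi(w), \tag{6}$$
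$$\varphi_{A,B,C,D}(w)=\varphi_{C,D,A,B}(w^*), \tag{7}$$
$$\varphi((1-D\mathbf d)w)=(1-AD)(1-BD)\,\varphi_{A,B,C,qD}(w). \tag{8}$$

*Proof.* First let $|A|,|B|,|C|,|D|<1$. Represent $\mathcal A$ on $\ell^2(\mathbb Z_{\ge0})$ by $\mathbf d_{n,n+1}=1$ and $\mathbf e_{n,n-1}=1-q^n$, with all other entries zero. Define a row vector $W$ and a column vector $V$ by
$$\sum_nW_nz^n=\frac1{(Cz,Dz)_\infty},\qquad\sum_n\frac{V_nz^n}{(q)_n}=\frac1{(Az,Bz)_\infty},$$
and put
$$\varphi(w)=(AC,AD,BC,BD)_\infty\,WwV. \tag{9}$$
The Rogers–Mehler formula [I, §13.1] states that $WV=(ABCD)_\infty/(AC,AD,BC,BD)_\infty$. This gives $\varphi(1)$.

On generating functions of row vectors, $\mathbf d$ is multiplication by $z$, and $\mathbf e$ is the map $F\mapsto(F(z)-F(qz))/z$. This gives (8) and the first relation in (6). The same calculation gives $V_{n+1}+AB(1-q^n)V_{n-1}=(A+B)V_n$, which is the second relation.

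The commutation rule and the first relation in (6) reduce $\varphi(w)$ to a combination of the $\varphi(\mathbf d^k)$, $k\le\deg w$, with polynomial coefficients. Modulo terms of lower degree,
$$\varphi(\mathbf d^n)\equiv-AB\,\varphi(\mathbf d^{n-1}\mathbf e)\equiv-q^{n-1}AB\,\varphi(\mathbf e\mathbf d^{n-1})\equiv q^{n-1}ABCD\,\varphi(\mathbf d^n).$$
Induction on $n$ gives the stated form of $\varphi(w)$. It also shows that (6) and $\varphi(1)$ determine $\varphi$, which proves (7). All the identities extend analytically. ∎

Let $C\ne0$, and put $g(\xi_0+\xi_1\mathbf d+\xi_2\mathbf e)=(1-AC)(1-BC)(D\xi_2-\xi_1/C)$. By (6), and by (8) with $C$ and $D$ exchanged, every $w_1$ of degree at most one satisfies
$$\varphi(w_1w)=\chi_C(w_1)\varphi(w)+g(w_1)\varphi_{A,B,qC,D}(w).$$
Iterating over factors $w_1,\dots,w_N$ of degree at most one gives
$$\varphi(w_1\cdots w_N)=\varphi(1)\chi_C(w_1\cdots w_N)+\sum_{k=1}^N\chi_C(w_1\cdots w_{k-1})\,g(w_k)\,\varphi_{A,B,qC,D}(w_{k+1}\cdots w_N). \tag{10}$$
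In particular, $\varphi=\varphi(1)\chi_C$ when $AC=1$.

**Lemma 6 (constant sign).** Let $A,C>0\ge B,D$, and suppose that (2) holds with some $\kappa'\in(0,1)$ in place of $\kappa$. Fix any $\mathbf x\in[\kappa',1/\kappa']^N$. Then the $2^N$ numbers $\varphi(X_\tau)$ are all nonnegative or all nonpositive.

*Proof.* By continuity we may assume $q>0$, $B,D<0$ and $x_i\ne1$ for all $i$.

For $x>y$ let $p=(x-y)/(x-qy)\in(0,1)$. Expanding both sides gives
$$X_1(y)X_0(x)=(1-p)X_1(x)X_0(y)+qp\,X_0(x)X_1(y),$$
$$X_0(y)X_1(x)=p\,X_1(x)X_0(y)+(1-qp)X_0(x)X_1(y).$$
Also $X_t(x)$ commutes with $X_t(y)$. So exchanging adjacent parameters $x>y$ acts on the vector $(\varphi(X_\tau))_\tau$ as a bulk move with $(\theta_2,\theta_1)=(p,qp)$.

For $y\in[\kappa',1)$, define $a_y,b_y,c_y,d_y$ by (1) with $y$ in place of $\kappa$. They lie in $(0,1)$ by (2). By (6),
$$\varphi\big((a_yX_0(y)-c_yX_1(y))w\big)=(1/y-y)\varphi(w)=\varphi\big(w(b_yX_1(1/y)-d_yX_0(1/y))\big).$$
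Moreover $X_1(1/y)-X_1(y)=X_0(y)-X_0(1/y)=1/y-y$. So replacing $x_1=y$ by $1/y$ acts as a left move with probabilities $a_y,c_y$. Replacing $x_N=1/y$ by $y$ acts as a right move with probabilities $b_y,d_y$.

Regard entries below $1$ as vertical edges and entries above $1$ as horizontal edges, and perform the $N+1$ moves of one translation. This restores the pattern of edges. It permutes the numbers $\min(x_i,1/x_i)$ by a permutation that depends only on the pattern. Hence finitely many translations restore $\mathbf x$.

The resulting stochastic matrix fixes $(\varphi(X_\tau))_\tau$. It is irreducible, because every move has positive diagonal and every position is used. The Perron–Frobenius theorem finishes the proof. ∎

For $x_i\in\{\kappa,1/\kappa\}$ with $\kappa<1$, these are exactly the moves of Section 1.1. Therefore
$$\varphi(X_\tau)=Z_N\,\mu(\tau),\qquad Z_N=\varphi\big((s+\mathbf d+\mathbf e)^N\big). \tag{11}$$
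For $\kappa=1$, (11) is the theorem of [DEHP], since $X_1(1)/(1-q)$ and $X_0(1)/(1-q)$ satisfy its relations by (6). We do not yet claim that $Z_N\neq0$.

## 3. Time spent near the minimum

Fix $\tau$ and $\mathbf x\in\{\kappa,1/\kappa\}^N$. Let $\mathbb P$ be the law on $\sigma$ proportional to the summand in (3).

**Lemma 7.** Let $G(k)=\sum_{i=0}^N\mathbb P(h_i=k)$. Then $G(k)\le K(k+1)^4$ for all $k\geq 0$, where $K$ depends only on $\kappa,A,C$.

*Proof.* Changing one $\sigma_j$ changes every $h_i$ by at most one, so it changes $\mathbb P(\sigma)$ by a bounded factor. Hence there is $\varepsilon>0$ such that the conditional probability of $\sigma_j=1$, given the other coordinates, lies in $[2\varepsilon,1-2\varepsilon]$.

We first show that for $k\ge0$ and integers $L\ge2/\varepsilon$,
$$G(k)\le\Big(1+\frac KL\Big)\sqrt{G(k-1)G(k+1)}+KL+4e^{-2\varepsilon^2L}\sum_{l\le k+2L}G(l), \tag{12}$$
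where $G(-1)=0$.

The indices $i\notin[2L,N-2L]$ contribute at most $4L$ to $G(k)$. Fix any other $i$. Choose sets $I_-\subset(i-2L,i]$ and $I_+\subset(i,i+2L]$ of size $L$, on each of which $x_j$ is constant. Put $n_\pm=\sum_{j\in I_\pm}\sigma_j$. Call $\sigma$ *good* if both $n_\pm$ lie in $[\varepsilon L,(1-\varepsilon)L]$, and *bad* otherwise.

*Bad configurations.* Condition on $\sigma$ outside $I_-\cup I_+$. By binomial domination and Hoeffding's inequality, $\sigma$ is bad with conditional probability at most $4e^{-2\varepsilon^2L}$. If $h_i=k$ is possible under this conditioning, then $h_i\le k+2L$ is certain. Thus
$$\mathbb P(h_i=k,\ \sigma\text{ bad})\le4e^{-2\varepsilon^2L}\,\mathbb P(h_i\le k+2L).$$
Summing over $i$ gives the last term of (12).

*Good configurations.* Partition the configurations into fibres by fixing $\sigma$ outside $I_-\cup I_+$ and fixing $t=n_-+n_+$. In a fibre, $S_j$ is fixed for every $j$ outside the window $(i-2L,i+2L)$.

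Let $\Omega_n$ be the part of the fibre where $n_+=n$. Its size is $b_n=\binom Ln\binom L{t-n}$. Let $U$ be the event that the first minimizer of $S$ lies outside the window, and put $u_n=|U\cap\Omega_n|/b_n$.

On $U$, the minimum of $S$ is constant in the fibre. So on $U\cap\Omega_n$ we have $h_i=n+\text{const}$ and $\mathbb P(\sigma)=py^n$, where $p,y>0$ do not depend on $n$ or $\sigma$. Write $M_n=\mathbb P(U\cap\Omega_n)=py^nb_nu_n$.

Join $\sigma'\in\Omega_{n-1}$ to $\sigma\in\Omega_n$ if $\sigma$ is obtained from $\sigma'$ by moving a $1$ from $I_-$ to $I_+$. This move weakly raises $S$ inside the window and leaves it unchanged outside, so it preserves $U$. The bipartite graph is biregular, so both endpoints of a uniformly chosen edge are uniformly distributed. Consequently
$$0\le u_n-u_{n-1}\le|\partial_n|/b_{n-1},$$
where $\partial_n$ is the set of elements of $\Omega_{n-1}\setminus U$ adjacent to $U\cap\Omega_n$. Each element of $\partial_n$ differs in two coordinates from an element of $U\cap\Omega_n$, so its probability is at least $py^n/K$.

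Let $n$ be the level at which $h_i=k$ on $U$, and suppose that this level is good. The binomial formula for $b_n$ gives $b_n\le Kb_{n-1}$ and $b_n\le(1+K/L)\sqrt{b_{n-1}b_{n+1}}$. Since $u_{n-1}\le\sqrt{u_{n-1}u_{n+1}}$,
$$M_n=py^nb_nu_{n-1}+py^nb_n(u_n-u_{n-1})\le\Big(1+\frac KL\Big)\sqrt{M_{n-1}M_{n+1}}+K\,\mathbb P(\partial_n).$$
Summing over fibres with the Cauchy–Schwarz inequality yields
$$\mathbb P(h_i=k,\ \sigma\text{ good})\le\Big(1+\frac KL\Big)\sqrt{\mathbb P(h_i=k-1)\,\mathbb P(h_i=k+1)}+K\,\mathbb P(U^c).$$
The first minimizer lies in at most $4L$ windows. Summing over $i$, again with Cauchy–Schwarz, proves (12).

*Conclusion.* Let $R=\max_kG(k)/(k+1)^4$. Choose $k$ attaining the maximum and put $m=k+1$. Then
$$\sqrt{G(k-1)G(k+1)}\le R(m^2-1)^2\le Rm^4-Rm^2.$$
With $L=L_0m^2$, inequality (12) gives
$$Rm^2\le \frac{K}{L_0}Rm^2+KL_0m^2+4R(3L)^5e^{-2\varepsilon^2L}.$$
For a large constant $L_0$, the first and third terms on the right total at most $Rm^2/2$. Hence $R\le2KL_0$. ∎

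## 4. Proof of Theorem 1

Call $(B,D)$ *regular* if there is $N_0$ such that $\varphi_{A,B,C,D}(w)\asymp T(w)$ for all words $w$ of length at least $N_0$. This includes positivity of $\varphi(w)$.

We prove that every pair $B,D\le0$ satisfying (2) is regular. By (11), this gives $\mu\asymp\nu$ for $N\ge N_0$. The remaining $N$ involve only finitely many positive numbers.

We repeatedly use one consequence of (3): adding a letter at either end of a word changes $T$ by a factor bounded above and below.

### 4.1 The pair $(0,0)$ is regular

Write $\varphi_{A,C}=\varphi_{A,0,C,0}$, so that $\varphi_{A,C}(\mathbf e^m\mathbf d^n)=C^mA^n$. Expand
$$X_\tau=\sum_\sigma u_\sigma\prod_ix_i^{\tau_i+\sigma_i-1},$$
where the $i$-th factor of the monomial $u_\sigma$ is $\mathbf d$, $1$ or $\mathbf e$ according as $S_i-S_{i-1}$ is $1$, $0$ or $-1$.

Order $u_\sigma$ by a random procedure. Repeatedly replace the leftmost $\mathbf{de}$ by $\mathbf{ed}$ with probability $q$, and delete it with probability $1-q$. Both operations preserve the final height of the associated path. Deletion preserves its minimum, and exchange cannot raise it. So the procedure ends at $\mathbf e^{h_0+J}\mathbf d^{h_N+J}$ for some $J\ge0$, whose law given $\sigma$ does not depend on $A,C$. Therefore
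$$\varphi_{A,C}(u_\sigma)=C^{h_0}A^{h_N}\,\mathbb E[(AC)^J\mid\sigma],\qquad\varphi_{A,C}(X_\tau)=T(\tau)\,\mathbb E[(AC)^J], \tag{13}$$
where $\sigma$ has law $\mathbb P$.

In particular, $\varphi_{A,C}$ is nonnegative on monomials and nondecreasing in $C$ on them. If $q=0$, then $J=0$ and $\varphi_{A,C}=T$. This also shows that $T$ has the symmetry (7). Now assume $q>0$.

**The case $AC\le1$.** The upper bound is immediate from (13). For the lower bound, apply (10) to $u_\sigma$ with parameters $(1,0,1/q,0)$. Since $\varphi_{1,1}=1$ on monomials,
$$q^{-h_0}\,\mathbb E[q^{-J}\mid\sigma]=\varphi_{1,1/q}(u_\sigma)\le\sum_{i=0}^Nq^{S_i}.$$
By Lemma 7, $\mathbb E[q^{-J}]\le\sum_kq^kG(k)\le K$. Write $AC=q^p$ with $p\ge0$. Jensen's inequality gives
$$\mathbb E[(AC)^J]\ge\big(\mathbb E[q^{-J}]\big)^{-p}\ge K^{-p}.$$

**The case $AC>1$.** Now the lower bound is immediate. Put
$$a_k=\chi_C(X_{[1,k]})\,\chi_{1/A}(X_{(k,N]})=\Lambda(C)^k\Lambda(A)^{N-k}\pi^{(k)}(\tau).$$
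Expanding in $\sigma$ gives $a_k=T(\tau)\,\mathbb E[(AC)^{-h_k}]$. Some $h_k$ is always zero, so Lemma 7 gives
$$T(\tau)\le\sum_ka_k\le KT(\tau).$$
This is (4), which does not involve $q$.

It remains to show that $\varphi_{A,C}(X_\tau)\lesssim\sum_ka_k$. The argument is a multiple-shock expansion, in the spirit of the exact formulas for $AC=q^{-j}$ in [Sch]. We use induction on the least $j\ge1$ with $q^jAC\le1$. By (10),
$$\varphi_{A,C}(X_\tau)\lesssim\sum_{k=0}^N\chi_C(X_{[1,k]})\,\varphi_{A,qC}(X_{(k,N]}).$$
If $qAC\le1$, then $\varphi_{A,qC}\le\varphi_{A,1/A}=\chi_{1/A}$ on words, and we are done. Otherwise the induction hypothesis gives
$$\varphi_{A,C}(X_\tau)\lesssim\sum_{k\le l}\chi_C(X_{[1,k]})\,\chi_{qC}(X_{(k,l]})\,\chi_{1/A}(X_{(l,N]}).$$
Write $qC=C^t(1/A)^{1-t}$ with $0<t<1$. For each letter $X$, the function $\log\chi_z(X)$ is strictly convex in $\log z$. There are at most four letters, so some $\eta<1$ satisfies
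$$\chi_{qC}(X)\le\eta\,\chi_C(X)^t\chi_{1/A}(X)^{1-t}$$
for all of them. The $(k,l)$ term is therefore at most $\eta^{l-k}a_l^ta_k^{1-t}\le\eta^{l-k}(a_k+a_l)$. Summing completes the induction.

### 4.2 Small pairs are regular

Euler's expansion of $1/(z)_\infty$, applied in (9), gives
$$\varphi_{A,B,C,D}(w)=(AD,BC,BD)_\infty\sum_{j,k\ge0}\frac{D^jB^k}{(q)_j(q)_k}\,\varphi_{A,C}(\mathbf d^jw\,\mathbf e^k) \tag{14}$$
when all four parameters have modulus less than one.

Let $R\ge1$. By (13), $|\varphi_{A,C}(u)|\le R^{\deg u}$ for monomials $u$ when $|A|,|C|<R$. So (14) extends analytically to the region $|A|,|C|<R$, $|B|,|D|<1/R$.

For our fixed $A,C>0$ and any word $w$, Section 4.1 gives
$$0\le\varphi_{A,C}(\mathbf d^jw\,\mathbf e^k)\le\varphi_{A,C}\big(X_1(\kappa)^jw\,X_0(\kappa)^k\big)\le K^{j+k+1}T(w),$$
with $K$ independent of $B,D$. If $|B|$ and $|D|$ are small enough, the terms of (14) with $(j,k)\ne(0,0)$ total at most half the main term in absolute value, uniformly in $w$. So $(B,D)$ is regular.

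### 4.3 From $qD$ to $D$

**Lemma 8.** Suppose that $B\le0$ and $D<0$ satisfy (2). If $(B,qD)$ is regular, then so is $(B,D)$.

*Proof.* Put $\psi(w)=\varphi((1-D\mathbf d)w)$. By (8), $\psi$ is a positive multiple of $\varphi_{A,B,C,qD}$. So $\psi\asymp T$ on words of length at least some $N_0$. For every $x>0$, the definition of $\psi$ and (6) give
$$|D|\,\varphi(X_1(x)w)=\psi(w)-(1-|D|x)\varphi(w), \tag{15}$$
$$\varphi(X_0(x)w)=C\psi(w)+(1/x-|D|)\varphi(w). \tag{16}$$
Consequently
$$|D|\,\varphi(X_1(x)w)+x\,\varphi(X_0(x)w)=(1+Cx)\psi(w). \tag{17}$$

The inequalities (2) are strict, so they still hold for some $\kappa'<\kappa$. Let $x\in\{\kappa',\kappa,1/\kappa\}$, and let $w$ be a word of length at least $N_0$. By Lemma 6, the two terms on the left of (17) cannot have opposite signs. Their sum is positive, so both are nonnegative and $O(T(w))$. Taking $x=\kappa^{\pm1}$ shows that $0\le\varphi\lesssim T$ on words of length at least $N_0+1$.

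Now let $w$ have length at least $N_0+1$. Nonnegativity of (15) at $x=\kappa'$ gives
$$0\le\varphi(w)\le\frac{\psi(w)}{1-|D|\kappa'}.$$
Insert this in (15) and (16) with $x\in\{\kappa,1/\kappa\}$:
$$|D|\,\varphi(X_1(x)w)\ge\Big(1-\frac{1-|D|\kappa}{1-|D|\kappa'}\Big)\psi(w),\qquad\varphi(X_0(x)w)\ge\Big(C-\frac{(|D|-\kappa)_+}{1-|D|\kappa}\Big)\psi(w).$$
The first constant is positive because $\kappa'<\kappa$. The second is positive because $|D|<(C+\kappa)/(1+\kappa C)$. Hence $\varphi\gtrsim T$ on words of length at least $N_0+2$. ∎

By (7), the same lemma holds for the step from $qB$ to $B$. For large $j$, the pair $(q^jB,q^jD)$ is regular by Section 4.2. All intermediate pairs satisfy (2), so at most $2j$ steps show that $(B,D)$ is regular. This proves Theorem 1. ∎

## 5. Proof of Theorem 2

We may assume that $N$ is large, so that $Z_N\asymp\sum_\tau T(\tau)$.

### 5.1 Preliminary bounds

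Let $\mathbf P$ be the law under which $\tau$ and $\sigma$ are independent with law $\pi_1$. It gives $(\tau,\sigma)$ the probability $\Lambda(1)^{-N}\prod_ix_i^{\tau_i+\sigma_i-1}$. Under $\mathbf P$, the walk $S$ has independent steps $-1,0,1$ with probabilities proportional to $1,s,1$, whatever the path $\mathbf x$.

Let $p_n(j,k)$ be its transition kernel killed below $0$, and put $p_n(j)=\sum_kp_n(j,k)$. We use the classical ballot estimates
$$p_n(j,k)\lesssim\frac{(j+1)(k+1)}{(n+1)^{3/2}},\qquad p_n(j)\lesssim\frac{j+1}{(n+1)^{1/2}}, \tag{18}$$
which have matching lower bounds for $j=k=0$. They give the first two of the bounds
$$Z_N\gtrsim N^{-3/2}\Lambda(1)^N,\qquad Z_N\gtrsim N^{-1/2}\Lambda(1)^N\ \text{ if }A=1,\qquad Z_N\gtrsim\Lambda(z_*)^N\ \text{ if }z_*>1. \tag{19}$$
Indeed, keep only the terms of (3) with $h_0=h_N=0$, or with $h_0=0$, respectively.

For the third bound, assume by symmetry that $z_*=C$, and keep the terms with $h_N=0$. Their sum is $\Lambda(C)^N$ times the probability that a walk with step weights $C,s,1/C$ ends at its minimum. This walk has negative drift, so by time reversal the probability is bounded below.

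**Lemma 9.** Let $A,C\ge0$ and $B,D\in(-1,0]$, without assuming (2). For each $z>\max(1,A,C)$ there is $K_z$ such that $\sum_\tau|\varphi(X_\tau)|\le K_z\Lambda(z)^N$.

*Proof.* Suppose first that $A,C<1$, and use (9). The matrices have nonnegative entries and $\|s+\mathbf d+\mathbf e\|\le\Lambda(1)$. So the sum is at most a constant times $\|W\|_2\|V\|_2\Lambda(1)^N$.

If $C\ge1$, then $\Lambda(C)<\Lambda(z)$, and (10) transfers the bound from $qC$ to $C$. By (7) the same holds for $A$. Finitely many such steps prove the lemma. ∎

### 5.2 Parts (a) and (b)

Let $C>\max(1,A)$, and choose $z$ with $\max(1,A,qC)<z<C$. Divide (10) by $Z_N$ and regard each term as a signed measure in $\tau$. By Lemma 9 and (19), the $k$-th term has total variation $O(\eta^{N-k})$, where $\eta=\Lambda(z)/\Lambda(C)$.

The initial term and the terms with $k>N-m$ have marginals on $[1,N-m]$ proportional to $\pi_C$. The other terms total $O(\eta^m)$. Since $\mu$ has mass one, (a) follows. Part (b) follows by (7).

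### 5.3 Part (c)

Let $A=C>1$. Apply (10), and then apply its mirror image under (7) to each factor $\varphi_{A,B,qC,D}(X_{(k,N]})$. This gives
$$\Lambda(C)^{-N}Z_N\,\mu=\varphi(1)\pi_C+\sum_{1\le k\le l\le N}\omega_{k,l}.$$
Here $\omega_{k,l}$ is the product of $\pi_C$ on $[1,k)$, a signed measure on $[k,l]$, and $\pi_{1/A}$ on $(l,N]$.

For $l=k$, the middle factor is a fixed function of $\tau_k$. For $l>k$, it is a fixed function of $(\tau_k,\tau_l)$ times
$$\Lambda(C)^{-(l-k+1)}\varphi_{qA,B,qC,D}(X_{(k,l)}).$$
By Lemma 9, $\omega_{k,l}$ has total variation $O(\eta^{l-k})$. Its total mass $m_{l-k}$ depends only on $l-k$, because $X_0(x)+X_1(x)$ is the same for both values of $x$.

Let $F$ be $1$-Lipschitz for the Hamming distance, normalized so that $\sum_{k=0}^N\pi^{(k)}(F)=0$. Then $|F|\le N$. Setting the coordinates in $[k,l]$ to zero changes $F$ by at most $l-k+1$. Hence
$$\omega_{k,l}(F)=m_{l-k}\,\pi^{(k)}(F)+O\big((l-k+1)\eta^{l-k}\big).$$
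Also $\sum_{l=k}^Nm_{l-k}=\sum_{j\ge0}m_j+O(\eta^{N-k})$. Summing over $k$ and $l$, and using the normalization of $F$, gives
$$\Lambda(C)^{-N}Z_N\,\mu(F)=O(N).$$
By (4), $Z_N\asymp N\Lambda(C)^N$, so $\mu(F)=O(1)$. Kantorovich–Rubinstein duality gives the coupling.

### 5.4 Part (d)

The case $A=C=1$ follows from (10) and (11). By (7) we may assume $C<1$ and $A\le1$. We use the random walk picture of [DEL].

The entries $W_m$ decay exponentially. So do the $V_n$ if $A<1$. If $A=1$, then $V_n$ converges exponentially fast to a limit $V_\infty$, because the only pole of $1/(z,Bz)_\infty$ in the closed unit disc is the simple pole at $1$. Thus (9) holds in both cases. For bounded $F$ it reads
$$\mu(F)=\frac{(AC,AD,BC,BD)_\infty\Lambda(1)^N}{Z_N}\sum_{m\ge0}W_m\,\mathbf E\Big[F(\tau)\mathbf 1_{\{m+S\ge0\}}V_{m+S_N}\prod_{i:\,S_{i+1}<S_i}(1-q^{m+S_i})\Big].$$

**Truncation.** Fix $M$, and let $N>2M$.

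If $A<1$, delete the factors with $M\le i<N-M$ from the product. By $1-\prod(1-y_i)\le\sum y_i$, (18) and (19), the error in total variation is at most
$$KN^{3/2}\sum_{M\le i<N-M}i^{-3/2}(N-i)^{-3/2}\lesssim M^{-1/2}.$$
If $A=1$, delete all factors with $i\ge M$ and replace $V_n$ by $V_\infty$. The error is at most
$$KN^{1/2}\sum_{M\le i\le N}i^{-3/2}(N-i+1)^{-1/2}\lesssim M^{-1/2}.$$
Next restrict to $m\le M$ and, if $A<1$, to $m+S_N\le M$. By (18) and (19), this error is exponentially small in $M$.

Now fix $m$ and the first $M$ pairs $(\tau_i,\sigma_i)$. If $A<1$, fix also the last $M$ pairs and the final height. This writes the truncated measure as a linear combination of probability measures. The number of terms and their coefficients are bounded as $N\to\infty$.

In each term, the $n$ remaining pairs have law $\mathbf P$ conditioned on
$$\mathcal E=\{j+S\ge0,\ j+S_n=k\}\quad\text{if }A<1,\qquad\mathcal E=\{j+S\ge0\}\quad\text{if }A=1,$$
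for some fixed $j,k\ge0$.

It suffices to prove the stated limit under each $\mathbf P(\cdot\mid\mathcal E)$. To see this, take a bounded continuous test function with mean zero under the claimed limit. Let $N\to\infty$ and then $M\to\infty$.

**The conditioned limit.** Put $\zeta_i=\tau_i+\sigma_i-1$ and $\varsigma^2=2/\Lambda(1)$. Then
$$2\Big(\tau_i-\frac{x_i}{1+x_i}\Big)=(\zeta_i-\mathbf E\zeta_i)+(S_i-S_{i-1}),\qquad\operatorname{Var}\zeta_i=\mathbf P(\zeta_i=0)=\varsigma^2. \tag{20}$$
Given $\zeta$, the walk $S$ is a simple symmetric random walk that moves only at the zeros of $\zeta$. Let $n'$ be the number of zeros.

By the reflection principle, $\mathbf P(\mathcal E\mid\zeta)$ is asymptotic to a positive constant times $(n')^{-1/2}$ if $A=1$. If $A<1$, it vanishes unless $n'\equiv j+k \pmod 2$, and is then asymptotic to a positive constant times $(n')^{-3/2}$.

The ratio $n'/n$ is exponentially concentrated at $\varsigma^2$. So, up to $o(1)$ in total variation, conditioning on $\mathcal E$ affects the law of $\zeta$ at most by fixing the parity of $n'$. The parity of the number of zeros among the first $\lfloor n^{1/4}\rfloor$ sites is asymptotically uniform. Hence the joint law of the other $\zeta_i$ changes by $o(1)$.

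Under $\mathbf P(\cdot\mid\mathcal E)$, the rescaled centred sums of $\zeta$ therefore converge to $\varsigma\mathbb B$, by the invariance principle for bounded independent variables. The counting function of the zeros is asymptotically linear.

Given $\zeta$, the conditioned simple random walk converges to the Brownian excursion [K] or meander [Bo]. For general fixed $j,k$, the usual monotone coupling places it between two vertical translates of the case $j=k=0$, up to one extra step, so the limit is the same. Thus the rescaled $S$ converges to $\varsigma\mathbb M$, independently of $\mathbb B$. Now (20) proves (d). ∎

## 6. Proof of Theorem 4

By Theorem 1, it suffices to consider $\nu$.

Under $\pi_1$, the variables on vertical edges and those on horizontal edges form two independent i.i.d. sequences. Apply Mogulskii's theorem [DZ, §5.1] to each. The height function is the sum of their partial sum processes, composed with deterministic time changes that converge uniformly.

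By the contraction principle, the height function satisfies the large deviation principle under $\pi_1$. The local cost is the infimal convolution of the two Bernoulli costs, with weights $v(t)$ and $1-v(t)$. By Legendre duality this equals $\ell_1(t,\cdot)$, so the rate function is $I_0$.

Let $f$ and $g$ be the height functions of $\tau$ and $\sigma$. By (3), $\nu$ is the $\tau$-marginal of $\mathbf P$ tilted by $e^{N\Psi(f,g)}$, where
$$\Psi(f,g)=-\log(AC)\min(f-g)+(f(1)-g(1))\log A .$$
This functional is continuous, and it is bounded on the compact set of pairs of $1$-Lipschitz functions vanishing at $0$. By Lemma 9 and (19),
$$N^{-1}\log\mathbf E\big[e^{N\Psi}\big]\to\log\big(\Lambda(z_*)/\Lambda(1)\big).$$
Varadhan's lemma and the contraction principle give the first formula for $I$.

Now let $AC>1$. Since $\log(AC)>0$, the minimum of $f-g$ over $y\in[0,1]$ can be exchanged with the infimum over $g$. For fixed $y$, the expression to be minimized is
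$$\int_0^1\big[\ell_1(t,f')+\ell_1(t,g')+(f'-g')\log z(t)\big]\,dt,$$
where $z(t)=C$ for $t\le y$ and $z(t)=1/A$ for $t>y$.

Minimize over $g'$ pointwise. Legendre duality and the identity
$$\frac{(1+xz)(1+x/z)}{(1+x)^2}=\frac{\Lambda(z)}{\Lambda(1)}\qquad(x=\kappa^{\pm1})$$
show that the minimal integrand is $\ell_{z(t)}(t,f')-\log\big(\Lambda(z(t))/\Lambda(1)\big)$. This gives (5). ∎
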